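\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On the equation $(x^n-1)/(x-1) = y^q$ with $x$ a prime power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that, for every exponent $q$, the Nagell--Ljunggren equation
  $(x^n-1)/(x-1) = y^q$, $n>2$, has only finitely many solutions in which $x$
  is a prime power. They can be determined effectively and satisfy
  $\log|x| \ll q^{14}\log q$. This follows from a decomposition theorem which
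  is uniform in $n$: for fixed $q$, every solution has
  $\gcd(x,y-1) = |x|^{1/q+o(1)}$ as $|x|\to\infty$. We also show that, for
  every $\mu\geq2$, there are only finitely many solutions $(x,y,n,q)$ in which
  $x$ is the $\mu$-th power of a positive integer. This removes the
  restriction on $q$ from a theorem of Hirata-Kohno and Shorey.
\end{abstract}

\maketitle

\section{Introduction}
Let $R_n(T) = 1+T+\dots+T^{n-1}$, let $\Phi_d$ be the $d$-th cyclotomic
polynomial and let $\varphi$ be Euler's function. The Nagell--Ljunggren
equation is
\begin{equation}
\label{nl}
R_n(x) = \frac{x^n-1}{x-1} = y^q, \qquad |x|>1,\quad |y|>1,\quad n>2,\quad q\geq2,
\end{equation}
in four unknown integers. Its known solutions are given by
\[ R_5(3) = 11^2, \qquad R_4(7) = 20^2, \qquad R_3(18) = R_3(-19) = 7^3. \]
Ljunggren \cite{Lj} solved the case $q=2$. For no odd prime $q$ is the number
of solutions known to be finite.

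The case in which $x$ is a prime power has a history of its own. Then $R_n(x)$
counts the points of a finite projective space, and for prime $x$ it is the
sum of divisors $\sigma(x^{n-1})$. This case of \eqref{nl} arises from
Guralnick's classification \cite{Gu} of the subgroups of prime power index in
simple groups, and it was studied by Estes, Guralnick, Schacher and Straus
\cite{EGSS}. Edgar asked whether $R_5(3)=11^2$ is the only solution in odd
primes $x,y$ with $n \geq 5$; see \cite[D10]{Guy}. One expects at least the
following, which is discussed for prime $y$ by Jones and Sezer
\cite[\S13.2]{JS}.

\begin{conjecture}
\label{conj}
Equation \eqref{nl} has only finitely many solutions in which $x$ is a prime
power.
\end{conjecture}

By a theorem of Shorey and Tijdeman \cite{ST1}, finiteness holds when one of
the three unknowns $x$, $y$, $n$ is fixed. For the fourth unknown, the closest
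result is due to Bugeaud, Mignotte and Roy \cite{BMR}: if $q$ is prime and
$x>1$, then, apart from $R_3(18)=7^3$, some prime factor of $x$ is
$\equiv 1 \bmod q$. This leaves the powers of primes $\ell\equiv1\bmod q$, and
to our knowledge finiteness for these was open for every odd prime $q$,
including $q=3$. Upper bounds for $x$ were obtained by Runge's method in
\cite{Mi} and, for composite $n$, in \cite{BL}, but they grow with $n$.

Our main result gives finiteness for every fixed $q$. It is deduced from a
constraint which holds for arbitrary $x$ and does not involve $n$. Note that
$x$ divides $y^q-1=\prod_{d\mid q}\Phi_d(y)$ in every solution. We determine
how $x$ is shared among these factors.

\begin{theorem}
\label{main}
There is an effectively computable absolute constant $C$ for which the
following statements hold.
\begin{enumerate}[A.]
\item Let $0<\varepsilon\leq1$ and let $(x,y,n,q)$ be a solution of
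  \eqref{nl} with $\log|x| \geq C q^4\varepsilon^{-10}\log q$. Then, for every
  positive divisor $d$ of $q$,
  \[ |x|^{\varphi(d)/q-\varepsilon} < \gcd\bigl(x,\Phi_d(y)\bigr) <
     |x|^{\varphi(d)/q+\varepsilon}. \]
\item Every solution of \eqref{nl} in which $|x|$ is a prime power satisfies
  \[ \log|x| < C q^{14}\log q. \]
\item For each $q\geq2$, the solutions $(x,y,n)$ of \eqref{nl} in which $|x|$
  is a prime power are finite in number and can be determined effectively.
\end{enumerate}
\end{theorem}

The same method applies when $x$ is a perfect power $z^\mu$. There is no
solution with $x$ a square \cite{BMRS,Be}. For an odd prime $\mu$,
Hirata-Kohno and Shorey \cite{HS} proved finiteness under the condition that
$q$ be a prime exceeding $2(\mu-1)(2\mu-3)$. The case of cubes is treated
without this condition by Hirata-Kohno, Kov\'acs and Miyazaki \cite{HKM}. We
remove the condition for all $\mu$.

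\begin{theorem}
\label{powers}
Let $\mu\geq2$ be an integer. If $(x,y,n,q)$ is a solution of \eqref{nl} with
$x=z^\mu$ for an integer $z\geq2$, then $\max(x,|y|,n,q)$ is bounded by an
effectively computable number depending only on $\mu$.
\end{theorem}

\begin{remark}
Theorem \ref{main} does not bound $q$, so it falls short of Conjecture
\ref{conj}. It shows that an infinite sequence of solutions with prime power
base would have $q\to\infty$, and indeed $q\gg(\log |x|)^{1/15}$.

For fixed $n$, and with a threshold depending on $n$, point A is a case of
Weil's decomposition theorem, in the form used by Sprind\v{z}uk \cite{Sp},
Bombieri \cite{Bo2} and D\`ebes \cite{De}. The idea of applying such a theorem
to prime powers is Sprind\v{z}uk's. What is new here is the uniformity in $n$.
The series $R_n(T)^{1/q}$ has $n-1$ branch points, so each differentiation of
an auxiliary function built from it costs a denominator of size $|x|^{n-1}$.
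We use instead $\bigl((1-U)/(1-T)\bigr)^{1/q}$, with independent variables
$T,U$ which are specialized to $x, x^n$ only at the end. Differentiation in $T$
then costs a bounded power of $|x|$. Auxiliary polynomials in two variables of
very different heights go back to Thue and Siegel; see \cite{Bo1} for their
effective use. As in the work of Corvaja and Zannier \cite{CZ}, it matters
that the values of the variables are powers of the same number.
\end{remark}

In Section 2 we state the published results that we use and prepare the
lemmata. Section 3 contains the uniform decomposition theorem, Proposition
\ref{dec}, and the proof of Theorem \ref{main}. In Section 4 we draw some
consequences and prove Theorem \ref{powers}. The Appendix contains the proof
of a non-vanishing lemma.

\section{Preliminary results}

\subsection{Known finiteness results}
The following statements serve only to dispose of bounded ranges of the
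parameters and, in Theorem \ref{powers}, of the cases already known.

\begin{theorem}
\label{known}
\begin{enumerate}[(i)]
\item The only solutions of \eqref{nl} with $q=2$ are the known ones
  \cite{Lj}; see also \cite[Proposition 1]{BL}.
\item If $F\in\Z[X,Y]$ is a binary form with at least three pairwise
  non-proportional linear factors over $\C$, then the integer solutions of
  $F(X,Y)=1$ are effectively bounded in terms of $F$ (Baker; see
  \cite[Chapter 5]{ST2}).
\item The solutions of \eqref{nl} with $x>1$ are effectively bounded if $x$ is
  fixed, and also if $n$ has a fixed prime divisor \cite{ST1}; see also
  \cite[Chapter 12]{ST2}.
\item Equation \eqref{nl} has no solution with $x$ a square \cite{BMRS,Be}. If
  $\mu$ is an odd prime, then its solutions with $x=z^\mu$, $z\geq2$ and $q$ a
  prime exceeding $2(\mu-1)(2\mu-3)$ are effectively bounded in terms of $\mu$
  \cite{HS}.
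\end{enumerate}
\end{theorem}

We also use Siegel's lemma \cite[Lemma 2.9.1]{BG}. A system of $M$ homogeneous
linear equations in $N>M$ unknowns, whose coefficients are integers of
absolute value at most $A$, with $A \geq 1$, has a nonzero integer solution
with entries of absolute value at most $(NA)^{M/(N-M)}$.

\subsection{Some notation}
The constants implied by $\ll$ and $O(\cdot)$ are absolute and effectively
computable. The absolute values $|\cdot|_v$ of $\Q$ have the usual
normalization, and $v_p$ is the $p$-adic valuation. If $t=t_1/t_2\neq0$ is in
lowest terms, its height is
\[ h(t) = \log\max(|t_1|,|t_2|) = \sum_v\log\max(1,|t|_v)
   = \sum_v\log\max(1,|t|_v^{-1}). \]
For a polynomial $P$, we write $\|P\|$ for the sum of the complex absolute
values of its coefficients.

Let $\delta\geq1$ be an integer. We call a rational function $f$
\emph{$\delta$-cyclotomic} if $f=f_1/f_2$, where each $f_i\in\Z[T]$ is a
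product of at most $\delta$ factors $1-\omega T$ with $\omega$ a root of
unity. Then $f_i(0)=1$ and $\|f_i\|\leq2^\delta$. If $t\in\Q\setminus\{0,\pm1\}$,
then $h(t)\geq\log2$, so $K_i=t_2^\delta f_i(t)$ is a nonzero integer with
\begin{equation}
\label{Ki}
\log|K_i| \leq 2\delta h(t). \qquad\text{In particular,}\quad
h(f(t))\leq2\delta h(t).
\end{equation}

\subsection{Auxiliary facts on binomial series}
\label{series}
Let $q\geq2$ be an integer. For integers $j,k\geq0$, the number
$\binom{j/q}{k}$ is integral at the primes not dividing $q$. At a prime
$p\mid q$ its valuation is at least $-kv_p(q)-v_p(k!)\geq-2kv_p(q)$. Therefore
\begin{equation}
\label{binom}
(1+q^2Z)^{j/q}\in\Z[[Z]].
\end{equation}
Let $f=f_1/f_2$ and $g=g_1/g_2$ be $\delta$-cyclotomic, and let
\[ \Psi(T,U) = \bigl(f(T)g(U)\bigr)^{1/q}\in\Q[[T,U]] \]
be the root with constant term $1$.

\begin{lemma}
\label{coef}
For $0\leq j\leq q$, write $\Psi^j=\sum_{a,b\geq0}c_{j,a,b}T^aU^b$. Then
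\[ q^{2(a+b)}c_{j,a,b}\in\Z \qquad\text{and}\qquad
   |c_{j,a,b}|\leq 9^\delta\,2^{a+b}. \]
\end{lemma}

\begin{proof}
We have $f(q^2T)g(q^2U)=1+q^2H$, where $H\in\Z[[T,U]]$ has no constant term.
So the first claim follows from \eqref{binom}. For $|T|,|U|\leq1/2$, each
factor $1-\omega T$ or $1-\omega U$ has modulus between $1/2$ and $3/2$. Hence
$\Psi^j$ is holomorphic on this polydisc and bounded there by $9^\delta$. The
second claim is Cauchy's inequality.
\end{proof}

Suppose now that
\begin{equation}
\label{point}
w^q=f(t)\,g(t^m), \qquad t\in\Q\setminus\{0,\pm1\},\quad w\in\Q,
\end{equation}
where $m$ is a positive integer. Put $\gamma_\infty=8$ and
$\gamma_p=|q|_p^{-2}$, so that $\prod_v\gamma_v=8q^2$. Let $S$ be the finite
set of places $v$ with $\gamma_v|t|_v<1$. For $v\in S$, Lemma \ref{coef} shows
that $\Psi(t,t^m)$ converges in $\Q_v$. Its sum is a $q$-th root of
$f(t)g(t^m)\neq0$. Thus
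\begin{equation}
\label{xi}
w=\xi_v\,\Psi(t,t^m) \quad\text{in }\Q_v, \qquad\text{with}\quad \xi_v^q=1.
\end{equation}
For $d\mid q$, let $S_d$ be the set of $v\in S$ for which $\xi_v$ has order
$d$, and put
\[ \lambda_d=-\sum_{v\in S_d}\log|t|_v, \qquad
   \lambda=\sum_{d\mid q}\lambda_d. \]
Since $|t|_v^{-1}\leq\gamma_v$ outside $S$, we have
\begin{equation}
\label{mass}
h(t)-\log(8q^2)\leq\lambda\leq h(t).
\end{equation}

\subsection{A counting lemma}

\begin{lemma}
\label{count}
For $\tau>0$, let $N(\tau)$ be the number of pairs of integers $a,b\geq0$ with
$a+mb<\tau$. Then
\[ \frac{\tau^2}{2m}\leq N(\tau)\leq\frac{(\tau+2m)^2}{2m}. \]
\end{lemma}

\begin{proof}
The squares $[a,a+1)\times[b,b+1)$ attached to these pairs are disjoint. They
cover the triangle $\alpha,\beta\geq0$, $\alpha+m\beta<\tau$, and they lie in
the triangle $\alpha,\beta\geq0$, $\alpha+m\beta<\tau+2m$. Compare areas.
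\end{proof}

\subsection{A non-vanishing lemma}
We need a form of Roth's lemma \cite{Ro} in two variables, in which only the
first variable is differentiated.

\begin{lemma}
\label{roth}
Let $D_1\geq D_2\geq1$ be integers and let $\Delta\in\Z[T,U]$ be nonzero, with
$\deg_T\Delta<D_1$ and $\deg_U\Delta<D_2$. Put
\[ B=D_2\log\bigl(D_2\,4^{D_1}\|\Delta\|\bigr). \]
Let $t,u$ be nonzero rational numbers with $h(t)>0$ and $h(u)>B$. Then
$\Delta(T,u)$ is a nonzero polynomial, and its order of vanishing at $T=t$ is
less than $D_2+B/h(t)$.
\end{lemma}

The proof is the classical argument with Wronskians, and is given in the
Appendix.

\section{Proof of Theorem \ref{main}}

The main step is to show that the roots of unity in \eqref{xi} take each order
$d$ in the expected proportion $\varphi(d)/q$. The lower bound required of
$h(t)$ is independent of $m$.

\begin{proposition}
\label{dec}
There is an effectively computable absolute constant $C_0\geq1$ with the
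following property. Let $f,g$ be $\delta$-cyclotomic, and assume that $f$ has a
simple zero or a simple pole in $\C$. Let $0<\varepsilon\leq1$ and suppose that
\eqref{point} holds, with
\begin{equation}
\label{hyp}
m\geq C_0\,q\,\delta\,\varepsilon^{-2} \qquad\text{and}\qquad
h(t)\geq C_0\,q^2\delta^2\varepsilon^{-6}\log q.
\end{equation}
Then, for every $d\mid q$,
\[ \Bigl|\lambda_d-\frac{\varphi(d)}{q}\,\lambda\Bigr|<\varepsilon\,h(t). \]
\end{proposition}

The proof occupies \S\S\ref{aux}--\ref{prod}; no implied constant in it depends
on $C_0$. Put $h=h(t)$ and $u=t^m$. Assume that the conclusion fails for some
$d$, and put $\vartheta=\varphi(d)/q$. We can then choose
$\eta\in\{\varepsilon/2,-\varepsilon/2\}$ such that
\begin{equation}
\label{bias}
\eta\,(\lambda_d-\vartheta\lambda)\geq2\eta^2h.
\end{equation}

\subsection{The auxiliary polynomial}
\label{aux}
Set
\[ L=\lceil24\,\delta\,\eta^{-2}\rceil, \qquad D=Lm. \]
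For each divisor $k$ of $q$, define
\[ \tau_k=\begin{cases}
   D\bigl(1-\eta^2+\eta(1-\vartheta)\bigr) & \text{if } k=d,\\
   D\bigl(1-\eta^2-\eta\vartheta\bigr) & \text{if } k\neq d.
   \end{cases} \]
Since $|\eta|\leq1/2$ and $0<\vartheta<1$, we have $0<\tau_k<2D$. These numbers
have two properties. First, as $\sum_{k\mid q}\varphi(k)=q$,
\begin{equation}
\label{cost}
\sum_{k\mid q}\varphi(k)\tau_k^2
 =qD^2\bigl((1-\eta^2)^2+\eta^2\vartheta(1-\vartheta)\bigr)
 \leq qD^2(1-\eta^2).
\end{equation}
Second, by \eqref{bias} and \eqref{mass},
\begin{equation}
\label{gain}
\sum_{k\mid q}\tau_k\lambda_k
 =D\bigl((1-\eta^2)\lambda+\eta(\lambda_d-\vartheta\lambda)\bigr)
 \geq D\bigl(h+\eta^2h-\log(8q^2)\bigr).
\end{equation}

We look for a nonzero polynomial
\[ P(T,U,Y)=\sum_{j=0}^{q-1}\ \sum_{\substack{a,b\geq0\\ a+mb<D}}
   p_{j,a,b}\,T^aU^bY^j\in\Z[T,U,Y] \]
with the following property.
\begin{itemize}
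\item[(V)] For every $k\mid q$ and every root of unity $\xi$ of order $k$, the
  series $P(T,U,\xi\Psi)$ contains no monomial $T^aU^b$ with $a+mb<\tau_k$.
\end{itemize}
Each coefficient of this series is a polynomial in $\xi$ over $\Q$. So it
suffices to impose (V) for one complex root $\zeta_k$ of each order $k$, and
(V) then holds in every field of characteristic zero.

An element $r\in\Q(\zeta_k)$ vanishes if and only if
$\mathrm{Tr}_{\Q(\zeta_k)/\Q}(\zeta_k^ir)=0$ for $0\leq i<\varphi(k)$. Hence (V)
is a system of $M_0=\sum_k\varphi(k)N(\tau_k)$ linear equations over $\Q$ in
$N_0=qN(D)\leq qD^2$ unknowns. We have
\[ (\tau_k+2m)^2\leq\tau_k^2+12mD\leq\tau_k^2+\tfrac12\eta^2D^2. \]
Lemma \ref{count} and \eqref{cost} therefore give
\[ M_0\leq\Bigl(1-\frac{\eta^2}{2}\Bigr)\frac{qD^2}{2m}
      \leq\Bigl(1-\frac{\eta^2}{2}\Bigr)N_0,
   \qquad\text{so}\qquad \frac{M_0}{N_0-M_0}\leq2\eta^{-2}. \]
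Only coefficients $c_{j,a,b}$ with $a+b<2D$ enter the system. By Lemma
\ref{coef}, after multiplication by $q^{4D}$ its coefficients are integers of
absolute value at most $q\,9^\delta(2q^2)^{2D}$. As $\delta\leq D$, Siegel's
lemma provides $P\neq0$ satisfying (V), with
\begin{equation}
\label{height}
\log\|P\|\ll\eta^{-2}D\log q.
\end{equation}

\subsection{A nonzero derivative}
Let $\Theta(Z)=\bigl(f(t+Z)/f(t)\bigr)^{1/q}\in\Q[[Z]]$, with constant term
$1$, and put
\[ F(Z)=P\bigl(t+Z,\,u,\,w\,\Theta(Z)\bigr)\in\Q[[Z]]. \]
We show that $F$ vanishes only to a small order at $Z=0$.

The product $\prod_{\xi^q=1}P(T,U,\xi Y)$ has the form
$\sum_{i=0}^{q-1}Q_i(T,U)Y^{qi}$, with $Q_i\in\Z[T,U]$ and
$\sum_i\|Q_i\|\leq\|P\|^q$. Define
\[ \Delta(T,U)=\sum_{i=0}^{q-1}Q_i(T,U)\bigl(f_1(T)g_1(U)\bigr)^i
   \bigl(f_2(T)g_2(U)\bigr)^{q-1-i}\in\Z[T,U]. \]
Then $\Delta=(f_2(T)g_2(U))^{q-1}\prod_{\xi^q=1}P(T,U,\xi\Psi)$. The polynomial
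$Y^q-f(T)g(U)$ is irreducible over $\C(T,U)$. This follows from Eisenstein's
criterion at a simple zero of $f$, or at a simple pole after replacing $Y$ by
$1/Y$. Since $P\neq0$ and $\deg_YP<q$, no factor $P(T,U,\xi\Psi)$ vanishes.
Thus $\Delta\neq0$.

We have $\deg_T\Delta<2qD$, $\deg_U\Delta<2qL$ and
$\|\Delta\|\leq4^{\delta q}\|P\|^q$. Take $D_1=2qD$ and $D_2=2qL$ in Lemma
\ref{roth}. By \eqref{height}, the number $B$ of that lemma satisfies
\[ B\ll q^2\delta\,\eta^{-4}D\log q. \]
As $h(u)=mh=Dh/L$, it follows from \eqref{hyp} that
\[ \frac{B}{h(u)}\ll\frac{q^2\delta^2\eta^{-6}\log q}{h}\ll\frac1{C_0}. \]
So $h(u)>B$ if $C_0$ is large enough, and the lemma applies.

By \eqref{point}, $(w\Theta(Z))^q=f(t+Z)g(u)$. Consequently
\[ \Delta(t+Z,u)=\bigl(f_2(t+Z)g_2(u)\bigr)^{q-1}
   \prod_{\xi^q=1}P\bigl(t+Z,u,\xi w\Theta(Z)\bigr), \]
and $F(Z)$ divides $\Delta(t+Z,u)$ in $\C[[Z]]$. Hence $F\neq0$, and its order
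$\kappa$ at $Z=0$ is less than $2qD/m+B/h$. The two inequalities in \eqref{hyp}
now give
\begin{equation}
\label{kappa}
\delta\kappa\ll\eta^2D/C_0.
\end{equation}
Let $\beta$ be the coefficient of $Z^\kappa$ in $F$. It is a nonzero rational
number.

\subsection{Local estimates}
Let first $v\in S_k$, for some $k\mid q$. The function
$Z\mapsto\xi_v\Psi(t+Z,u)$ is analytic near $0$ in $\Q_v$. Its $q$-th power is
$f(t+Z)g(u)$, and its value at $0$ is $w$, by \eqref{xi}. Its Taylor series is
therefore $w\Theta(Z)$. Write $P(T,U,\xi_v\Psi)=\sum r_{a,b}T^aU^b$. Using (V)
and $u=t^m$, we obtain in $\Q_v$
\[ \beta=\sum_{a+mb\geq\tau_k}r_{a,b}\binom{a}{\kappa}\,t^{\,a+mb-\kappa}. \]
By Lemma \ref{coef}, the number $\bigl|r_{a,b}\binom a\kappa\bigr|_v$ is at
most $\gamma_v^{a+b}$ if $v$ is finite, and at most
$9^\delta\|P\|\,2^{-a-b}\gamma_\infty^{a+b}$ if $v=\infty$. We have
$a+b\leq a+mb$, $\gamma_v|t|_v<1$ and $\tau_k<2D$. Thus, for $v\in S_k$,
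\begin{equation}
\label{small}
|\beta|_v\leq\gamma_v^{2D}\,|t|_v^{\tau_k-\kappa}\cdot
\begin{cases} 1 & \text{if $v$ is finite},\\
4\cdot9^\delta\|P\| & \text{if } v=\infty. \end{cases}
\end{equation}

At the other places a crude bound suffices. Let $K=K_1K_2$, with $K_i$ as in
\eqref{Ki}, so $\log|K|\leq4\delta h$. The polynomial $t_2^\delta f_i(t+Z)$ has
integer coefficients and constant term $K_i$. Hence
$f(t+KZ)/f(t)\in1+Z\,\Z[[Z]]$, and \eqref{binom} shows that
$\Theta(q^2KZ)\in\Z[[Z]]$. Put
\[ H_v=\max(1,|t|_v)^D\,\max(1,|w|_v)^q. \]
Since $a+mb<D$ for all monomials of $P$, we find for every prime $p$ that
\begin{equation}
\label{crudep}
|\beta|_p\leq H_p\,|q^2K|_p^{-\kappa}.
\end{equation}
Every complex root of unity $\omega$ satisfies
$|t-\omega|\geq\bigl||t|-1\bigr|\geq e^{-h}$. On the disc $|Z|\leq e^{-h}/2$,
the factors $1+Z/(t-\omega)$ of $f(t+Z)/f(t)$ thus have modulus between $1/2$
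and $3/2$. So $\Theta$ is holomorphic there, and $|\Theta^j|\leq3^\delta$ for
$0\leq j<q$. Cauchy's inequality yields
\begin{equation}
\label{crudeinf}
|\beta|_\infty\leq H_\infty\,3^\delta\,2^D\,\|P\|\,(2e^h)^\kappa.
\end{equation}

\subsection{The product formula}
\label{prod}
In the identity $\sum_v\log|\beta|_v=0$, we use \eqref{small} for $v\in S$, and
\eqref{crudep} or \eqref{crudeinf} for $v\notin S$. We have $H_v \geq 1$,
$\sum_v\log H_v=Dh+q\,h(w)$, $\lambda\leq h$ and $\log q\leq h$. Together with
\eqref{height}, this gives
\[ \sum_{k\mid q}\tau_k\lambda_k\leq Dh+q\,h(w)
   +O\bigl(\delta\kappa h+\eta^{-2}D\log q\bigr). \]
By \eqref{Ki}, applied to $f$ and to $g$, and by the choice of $L$,
\[ q\,h(w)=h\bigl(f(t)g(u)\bigr)\leq2\delta h+2\delta mh\leq4\delta mh
   \leq\tfrac16\eta^2Dh. \]
We compare with \eqref{gain}, and then use \eqref{kappa} and \eqref{hyp}:
\[ \tfrac56\,\eta^2Dh\ll\delta\kappa h+\eta^{-2}D\log q\ll\eta^2Dh/C_0. \]
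This is false when $C_0$ exceeds an effectively computable absolute constant.
Proposition \ref{dec} is proved. \qed

\subsection{Application to Equation \eqref{nl}}
Let $C=2^{10}C_0^3$. Let $(x,y,n,q)$ and $\varepsilon$ be as in point A, and put
$h=\log|x|$. We apply Proposition \ref{dec} with $t=x$ and $w=y$, and with
$\varepsilon/2$ in place of $\varepsilon$.
\begin{itemize}
\item If $n\geq4C_0q\varepsilon^{-2}$, take $f=1/(1-T)$, $g=1-U$, $\delta=1$
  and $m=n$.
\item If $n<4C_0q\varepsilon^{-2}$, take $f=R_n$, $g=1$ and $\delta=n$. Then
  \eqref{point} holds for every $m$, and we choose $m$ large enough for
  \eqref{hyp}.
\end{itemize}
In both cases $\delta\leq4C_0q\varepsilon^{-2}$, so the assumption
$h\geq Cq^4\varepsilon^{-10}\log q$ implies the second inequality in
\eqref{hyp}. It also implies that $\log(8q^2)$ and $3\log q$ are at most
$\varepsilon h/4$. With \eqref{mass}, we obtain
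\begin{equation}
\label{share}
\Bigl|\lambda_d-\frac{\varphi(d)}{q}\,h\Bigr|<\frac34\,\varepsilon h
\qquad\text{for all } d\mid q.
\end{equation}
Here $S$ is the set of primes $p$ with $v_p(x)>2v_p(q)$. For these primes,
\eqref{xi} and Lemma \ref{coef} show that
\begin{equation}
\label{cong}
y\equiv\xi_p \bmod p^{\,v_p(x)-2v_p(q)}\Z_p.
\end{equation}

Fix $d\mid q$, and put $G=\gcd(x,\Phi_d(y))$ and
$x_d=\prod_{p\in S_d}p^{v_p(x)}$, so that $\log x_d=\lambda_d$. We claim that
\begin{equation}
\label{compare}
|v_p(G)-v_p(x_d)|\leq3v_p(q) \qquad\text{for every prime } p.
\end{equation}
This is clear if $v_p(x)\leq3v_p(q)$, since $G$ and $x_d$ divide $x$. Otherwise
$p\in S$, and the exponent in \eqref{cong} exceeds $v_p(q)$. If $p\in S_d$,
then $\Phi_d(\xi_p)=0$, so $v_p(x)-2v_p(q)\leq v_p(G)\leq v_p(x)$. If
$p\notin S_d$, then $\Phi_d(T)$ divides $(T^q-1)/(T-\xi_p)$ in $\Z_p[T]$. Hence
$\Phi_d(\xi_p)$ divides $q$, and \eqref{cong} gives $v_p(G)\leq v_p(q)$. This
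proves \eqref{compare}. It follows that
$|\log G-\lambda_d|\leq3\log q\leq\varepsilon h/4$, and \eqref{share} yields
point A.

Suppose next that $h\geq Cq^{14}\log q$. Then \eqref{share} holds with
$\varepsilon=1/q$, and shows that $\lambda_d>0$ for every $d\mid q$. In
particular, the disjoint sets $S_1$ and $S_q$ are both nonempty. So $x$ has at
least two distinct prime factors. This proves point B.

For point C we may assume $q\geq3$, by Theorem \ref{known}(i). By point B, the
base $x$ lies in an effectively computable finite set. Write $n=qk+r$ with
$0\leq r<q$. Then $(X,Y)=(x^k,y)$ is a solution of
\[ x^rX^q-(x-1)Y^q=1. \]
There are finitely many such equations, and in each of them the form has $q$
pairwise non-proportional linear factors. Theorem \ref{known}(ii) bounds $k$
and $y$ effectively. This completes the proof of Theorem \ref{main}. \qed

\section{Consequences for other classes of bases}

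\subsection{The prime factors of the base}
Point C of Theorem \ref{main} has the following two readings.

\begin{corollary}
\label{sigma}
Let $q\geq2$ be fixed. There are only finitely many prime powers $p^k$ with
$k\geq2$ for which $\sigma(p^k)$ is a $q$-th power. There are only finitely
many projective spaces of dimension at least two over finite fields whose
number of points is a $q$-th power.
\end{corollary}

For instance, Chen and Liu \cite[Proposition 7.1]{CL} count the odd primes
$p\leq X$ which are not values of $\sigma$, but for which some $p^s$ with
$2\leq s\leq s_0$ is the sum of divisors of a prime power. They obtain the
bound $O_{s_0,\varepsilon}(X^\varepsilon)$. By Corollary \ref{sigma}, this
count is bounded in terms of $s_0$ alone.

Point A gives more. For large $x$, it strengthens the theorem of Bugeaud,
Mignotte and Roy: the primes $\equiv1\bmod q$ must account for most of $x$.

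\begin{corollary}
Let $(x,y,n,q)$ and $\varepsilon$ be as in point A of Theorem \ref{main}, with
$q$ an odd prime. Then every prime power dividing $x$ is less than
$q\,|x|^{1-1/q+\varepsilon}$. Every divisor of $x$ without prime factors
$\equiv1\bmod q$ is less than $q\,|x|^{1/q+\varepsilon}$.
\end{corollary}

\begin{proof}
The number $x$ divides $(y-1)\Phi_q(y)$, and the greatest common divisor of
these two factors divides $q$. So a prime power dividing $x$ divides
$q\gcd(x,y-1)$ or $q\gcd(x,\Phi_q(y))$. Moreover, $q^2\nmid\Phi_q(y)$, and the
prime factors of $\Phi_q(y)$ other than $q$ are $\equiv1\bmod q$. So a divisor
of the second kind divides $q\gcd(x,y-1)$. Now apply point A.
\end{proof}

\subsection{Proof of Theorem \ref{powers}}
Replacing $z$ and $|y|$ by suitable powers, we may assume that $\mu$ and $q$
are primes and that $y>0$. By Theorem \ref{known}(iv), we may assume that
$\mu\geq3$ and $q\leq2(\mu-1)(2\mu-3)$. By Theorem \ref{known}(iii), we may also
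assume that $z>8$ and that all prime factors of $n$ exceed $\mu$. Thus $n$ is
coprime to $\mu(\mu-1)$.

As $\mu\nmid n$, the polynomial $R_n(T)$ divides $R_n(T^\mu)$ in $\Z[T]$. Write
$R_n(z^\mu)=R_n(z)\cdot E$, with $E$ a positive integer. Then
$E\cdot R_\mu(z)=R_\mu(z^n)$. Suppose that a prime $p$ divides both $R_n(z)$
and $E$. Then $z^n\equiv1$ and $0\equiv R_\mu(z^n)\equiv\mu\bmod p$, so $p=\mu$.
Since $n$ is coprime to $\mu-1$, it follows that $z\equiv1\bmod\mu$. But then
$R_n(z)\equiv n\not\equiv0\bmod\mu$, a contradiction. The two factors are
therefore coprime, and $R_n(z)=y_1^q$ for a positive integer $y_1$.

Let $t=1/z$. Then $R_n(t)=z^{1-n}y_1^q$ and $R_n(t^\mu)=z^{\mu(1-n)}y^q$. We
eliminate the powers of $z$, and find
\[ \Bigl(\frac{y}{y_1^\mu}\Bigr)^q=\frac{R_n(t^\mu)}{R_n(t)^\mu}=f(t)\,g(t^n),
   \qquad\text{where}\quad f(T)=\frac{(1-T)^\mu}{1-T^\mu},\quad g=\frac1f. \]
This is \eqref{point} with $w=y/y_1^\mu$, $m=n$ and $\delta=\mu$. The function
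$f$ has simple poles at the primitive $\mu$-th roots of unity.

Since $z>8$, we have $S=\{\infty\}$. Both $w$ and the real sum $\Psi(t,t^n)$
are positive, so $\xi_\infty=1$. Hence $\lambda_1=\lambda=h(t)=\log z$, and
\[ \lambda_1-\lambda/q\geq\tfrac12h(t). \]
The conclusion of Proposition \ref{dec} thus fails for $\varepsilon=1/2$ and
$d=1$. Therefore
\[ n<4C_0\,q\mu \qquad\text{or}\qquad \log z<64\,C_0\,q^2\mu^2\log q. \]
As $q$ is bounded in terms of $\mu$, either $n$ or $x$ is effectively bounded
in terms of $\mu$. In both cases Theorem \ref{known}(iii) completes the proof.
\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{roth}}
We begin with an observation. Let $a/b\neq0$ be in lowest terms, and suppose
that it is a zero of order $k$ of a nonzero polynomial $V\in\Z[T]$. By Gauss's
lemma, $(bT-a)^k$ divides $V$ in $\Z[T]$. So $b^k$ divides the leading
coefficient of $V$, and $a^k$ divides its lowest nonzero coefficient. Thus
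\begin{equation}
\label{gauss}
k\,h(a/b)\leq\log\|V\|.
\end{equation}

Write $\Delta=\sum_{k=1}^sA_k(T)B_k(U)$ with rational polynomials $A_k,B_k$ and
$s$ minimal. Then $1\leq s\leq D_2$, and each of the families $(A_k)$ and
$(B_k)$ is linearly independent over $\Q$. Consider
\[ W(T,U)=\det\Bigl(\frac{1}{i!\,j!}\,
   \frac{\partial^{\,i+j}\Delta}{\partial T^i\,\partial U^j}\Bigr)_{0\leq i,j<s}
   \in\Z[T,U]. \]
Up to a nonzero rational factor, $W$ is the product of the Wronskians of the
two families. Hence $W\neq0$, and by Gauss's lemma $W=W_1(T)W_2(U)$ with
nonzero polynomials $W_1,W_2$ over $\Z$. Each entry of the matrix has norm at
most $2^{D_1+D_2}\|\Delta\|\leq4^{D_1}\|\Delta\|$, so
\[ \|W_1\|\cdot\|W_2\|=\|W\|\leq s!\,\bigl(4^{D_1}\|\Delta\|\bigr)^s\leq e^B. \]
Since $h(u)>B$, inequality \eqref{gauss} shows that $W_2(u)\neq0$. It also
shows that $W_1$, and hence $W(T,u)$, vanishes at $T=t$ to order at most
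$B/h(t)$.

At $U=u$, the column $j=0$ of the matrix consists of the divided derivatives of
$\Delta(T,u)$ of orders $0,\dots,s-1$. As $W(T,u)\neq0$, we have
$\Delta(T,u)\neq0$. If $\Delta(T,u)$ has order $\kappa$ at $T=t$, then each
entry of this column has order at least $\kappa-s+1$, and so does $W(T,u)$.
Consequently $\kappa\leq s-1+B/h(t)<D_2+B/h(t)$. \qed

\end{document}
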